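# A short self-contained proof of the type alternative for Frostman measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poltoratski proved that the exponential type of a Frostman measure on the real line is zero or infinite. His proof rests on the solutions of the gap and type problems. We give a direct proof from textbook facts. A Frostman measure that carries a spectral gap has two disjoint parts, each carrying the same gap. Multiplying the two Cauchy transforms then enlarges the gap. The multiplier needed to control the product is constructed explicitly.

## 1. Introduction

Let $\mu$ be a positive Borel measure on $\mathbb R$ such that, for some $C,\alpha>0$,
$$
\mu(I)\le C|I|^\alpha\qquad\text{for every interval } I \text{ with } |I|\le1. \tag{1}
$$
This includes all Frostman measures, for which the bound is required of every interval. The measure may be infinite or singular. It has no atoms, and unit intervals have uniformly bounded mass.

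Let $PW_a$ be the space of Fourier transforms of functions in $L^2(-a,a)$. By the Paley–Wiener theorem, it consists of the entire functions of exponential type at most $a$ that lie in $L^2(\mathbb R)$. We have $PW_a\subset L^2(\mu)$, because $\max_I|F|^2\le2\int_I(|F|^2+|F'|^2)\,dx$ on unit intervals. The *exponential type* of $\mu$ is
$$
T_\mu=2\inf\{a>0:\ PW_a\text{ is dense in }L^2(\mu)\},\qquad \inf\emptyset=\infty .
$$
For finite $\mu$, duality and Fubini's theorem show that $T_\mu$ is also the infimum of those $\ell$ for which $\{e^{isx}:0\le s\le \ell\}$ is complete in $L^2(\mu)$.

**Theorem** (Poltoratski [8]). *If $\mu$ satisfies (1), then $T_\mu=0$ or $T_\mu=\infty$.*

**Previous work.** The proof in [8] starts from Poltoratski's solutions of the gap problem [6] and the type problem [7]. These rely on Beurling–Malliavin theory and Toeplitz kernels. From them, [8] derives a new formula for $T_\mu$ in terms of $d$-uniform sequences, using additivity lemmas that require Dirichlet-space estimates. The Frostman condition is then used to double the density of an extremal sequence. The recent exposition [9, Lecture 11] follows the same route, and I know of no other proof.

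**What is new.** The contribution is the proof. We show directly that
$$
PW_a\text{ is not dense in }L^2(\mu)\quad\Longrightarrow\quad PW_{3a/2}\text{ is not dense in }L^2(\mu). \tag{2}
$$
Iterating (2) gives the theorem. No gap or type formula is used, and neither are uniform sequences, short partitions, or the theorems of de Branges and Bakan. Lemma 2 below is a form of the Beurling–Malliavin multiplier theorem [1] (see [5] for a survey of its proofs). We do not assume that theorem. Section 4 proves the lemma by a short construction which, to my knowledge, is also new.

**Borrowed ideas.** The use of (1) to find two well-separated subintervals of substantial mass comes from [8]. Lemma 1 is the classical majorant argument of M. Riesz and Mergelyan [3, Ch. VI]. Step 2 of Section 3 is in the spirit of the stability results of Borichev and Sodin [2]. The level sets of $v(x+iy)/y$ in Section 4 were used by Koosis [4], following Beurling. Circular projection of a measure and rounding of a counting function are standard devices.

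**Tools.** Besides the Paley–Wiener theorem and Green's formula, we use the Poisson inequality [3, Ch. III]. Put $P_y(x)=y/(\pi(x^2+y^2))$. If $H\not\equiv0$ is bounded and analytic in the closed upper half-plane, then $\log|H|\in L^1(dx/(1+x^2))$ and $\log|H(\cdot+iy)|\le P_y*\log|H|$. Applying this to $e^{\pm iaz}F(z)$ in horizontal half-planes gives
$$
\log|F(\cdot+iy)|\le a|y-s|+P_{|y-s|}*\log|F(\cdot+is)|\qquad(F\in PW_a,\ y\ne s). \tag{3}
$$

We write $\|\cdot\|$ for the norm of $L^2(\mu)$. A function $f$ *annihilates* $PW_a$ if $\int Ff\,d\mu=0$ for all $F\in PW_a$. Constants $C$ may change from line to line, but never depend on $F$ or on the point considered.

## 2. A majorant and a multiplier

Fix $a>0$. Let $\omega$ be a measurable function with
$$
\omega(t)\ge1+\log(1+t^2),\qquad \int_{\mathbb R}\frac{\omega(t)}{1+t^2}\,dt<\infty. \tag{4}
$$
Define
$$
v(x+iy)=(P_y*\omega)(x),\qquad \Omega(x)=\inf_{y\ge1}\,\bigl[\,ay+v(x+iy)\,\bigr].
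$$
We have $v(z)\ge1+\log|z+i|^2$. Also $P_y(x-t)\le3P_y(x'-t)$ whenever $|x-x'|\le1\le y$. Therefore
$$
\Omega(x)\ge\log(1+x^2),\qquad \Omega(x)\le3\,\Omega(x')\quad\text{if } |x-x'|\le1. \tag{5}
$$

**Lemma 1.** *If $PW_a$ is not dense in $L^2(\mu)$, there is an $\omega$ satisfying (4) such that*
$$
|F(x)|,\ |F'(x)|\le e^{\Omega(x)}\|F\|\qquad(F\in PW_a,\ x\in\mathbb R).
$$

*Proof.* Take $f$ annihilating $PW_a$ with $\|f\|=1$. Since $PW_a$ is closed under conjugation on $\mathbb R$, we may take $f$ real. Put
$$
G(z)=\int\frac{f(t)\,d\mu(t)}{t-z}\qquad(\operatorname{Im}z>0).
$$
By Cauchy–Schwarz, $G$ and $G'$ are bounded for $\operatorname{Im}z\ge1$. Also $G\not\equiv0$, because $\pi^{-1}\operatorname{Im}G$ is the Poisson integral of $f\mu$.

Let $F\in PW_a$ with $\|F\|\le1$. The function $t\mapsto(F(t)-F(z))/(t-z)$ lies in $PW_a$, so
$$
F(z)G(z)=\int\frac{F(t)f(t)\,d\mu(t)}{t-z}.
$$
Thus $|FG|\le1$ and $|(FG)'|\le1$ on the line $\operatorname{Im}z=1$. Since $F'G^2=(FG)'G-(FG)G'$, both $|F|$ and $|F'|$ are at most $C|G|^{-2}$ on that line. Put
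$$
\omega(t)=1+\log(1+t^2)+\log^+\bigl(C|G(t+i)|^{-2}\bigr).
$$
This satisfies (4), because $G(z+i)$ is bounded and nonzero.

Given $y\ge1$, use (3) to pass from height $1$ up to height $(y+1)/2$, and from there down to height $0$. The total distance is $y$, and $P_r*P_s=P_{r+s}$. Hence $\log|F(x)|\le ay+v(x+iy)$. The same argument applies to $F'\in PW_a$. Now take the infimum over $y$. ∎

**Lemma 2.** *Let $\omega$ satisfy (4). For all $\varepsilon,K>0$ there is a nonzero $\Phi\in PW_\varepsilon$ with $|\Phi|\le Ce^{-K\Omega}$ on $\mathbb R$.*

This lemma does not involve $\mu$. It is proved in Section 4.

## 3. Proof of the theorem

We prove (2). Suppose that $PW_a$ is not dense in $L^2(\mu)$, and take $\Omega$ from Lemma 1.

### Step 1. Two separated sets

For $n\in\mathbb Z$ put $m_n=c\,e^{-7\Omega(n)}$. By (5) we can choose $c>0$ so small that
$$
\sum_n m_n e^{6\Omega(n)}\le\tfrac16 .
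$$
Cut each $[n,n+1]$ into finitely many (possibly zero) intervals of mass exactly $m_n$, called *cells*, and a remainder of mass less than $m_n$. Cut each cell into five consecutive closed intervals of equal mass, called *pieces*. This is possible because $\mu$ has no atoms.

Let $X_1$ be the union of the second pieces of all cells, and $X_2$ the union of the fourth pieces. These sets are closed and disjoint.

Suppose $x\in[n,n+1]$ lies in one of the two sets and $t$ lies in the other. Then a whole piece of the cell containing $x$ lies between them. By (1), $m_n/5\le C|x-t|^\alpha$. By (5), with $K=21/\alpha$,
$$
\frac1{|x-t|}\le Ce^{K\Omega(x)}. \tag{6}
$$

### Step 2. Each set carries an annihilator of $PW_a$

Let $Y$ be any Borel set containing at least one tenth of the mass of every cell. We claim that
$$
\|F\|^2\le40\int_Y|F|^2\,d\mu\qquad(F\in PW_a). \tag{7}
$$
For $x,t$ in a cell $J\subset[n,n+1]$, Lemma 1 and (5) give
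$$
|F(x)|^2\le2|F(t)|^2+2|J|^2e^{6\Omega(n)}\|F\|^2 .
$$
Average over $t\in Y\cap J$ and integrate over $x\in J$, both with respect to $\mu$:
$$
\int_J|F|^2\,d\mu\le20\int_{Y\cap J}|F|^2\,d\mu+2|J|^2m_ne^{6\Omega(n)}\|F\|^2 .
$$
The cells in $[n,n+1]$ satisfy $\sum|J|^2\le1$. By Lemma 1, the integral of $|F|^2$ over the remainder is at most $m_ne^{6\Omega(n)}\|F\|^2$. Summing over all cells and remainders gives
$$
\|F\|^2\le20\int_Y|F|^2\,d\mu+\tfrac12\|F\|^2,
$$
which is (7). In particular there is at least one cell. Otherwise $Y=\emptyset$ would give $\|F\|=0$ for every $F\in PW_a$, contrary to Lemma 1.

Fix $j\in\{1,2\}$. Choose one piece of $X_j$, and let $Z$ be a subinterval carrying half its mass. By (7) with $Y=X_j\setminus Z$, the indicator of $Z$ cannot be approximated by $PW_a$ in $L^2(\mu|_{X_j})$. So there is a nonzero $f_j\in L^2(\mu)$ that vanishes off $X_j$ and annihilates $PW_a$.

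### Step 3. The two gaps add

By Lemma 2, choose a nonzero $\Phi\in PW_{a/4}$ with $|\Phi|\le Ce^{-(K+1)\Omega}$. The measures $\nu_j=\Phi f_j\mu$ are finite. They are nonzero, since $\Phi$ has countably many zeros and $\mu$ has no atoms. For $|s|\le3a/4$ we have $e^{isx}\Phi(x)\in PW_a$, so
$$
\widehat\nu_j(s):=\int e^{isx}\,d\nu_j(x)=0\qquad(|s|\le 3a/4). \tag{8}
$$

Define $g=0$ off $X_1\cup X_2$, and
$$
g(x)=\Phi(x)f_1(x)\int\frac{d\nu_2(t)}{x-t}\ \ \text{on }X_1,\qquad
g(x)=\Phi(x)f_2(x)\int\frac{d\nu_1(t)}{x-t}\ \ \text{on }X_2 .
$$
(This choice makes the Cauchy transform of $g\mu$ the product of those of $\nu_1$ and $\nu_2$.) By (5) and (6),
$$
|g(x)|\le C\,\frac{|f_1(x)|+|f_2(x)|}{1+x^2},
$$
and this remains true with absolute values inside the integrals. So $g\in L^1(\mu)\cap L^2(\mu)$, and Fubini's theorem applies below.

The function $\int(z-t)^{-1}d\nu_2(t)$ is analytic and not identically zero on the connected open set $\mathbb C\setminus X_2$. It therefore has at most countably many zeros on $X_1$. Hence $g\neq0$ in $L^2(\mu)$.

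Finally,
$$
\int e^{isx}g(x)\,d\mu(x)=\iint\frac{e^{isx}-e^{ist}}{x-t}\,d\nu_1(x)\,d\nu_2(t)=i\int_0^s\widehat\nu_1(u)\,\widehat\nu_2(s-u)\,du .
$$
In the last integral $|u|+|s-u|=|s|$. If $|s|\le3a/2$, one of the two factors vanishes by (8). So $g$ annihilates $PW_{3a/2}$. This proves (2), and with it the theorem. ∎

## 4. Proof of Lemma 2

We build a subharmonic function that vanishes near $\mathbb R$ and has much Riesz mass above the points where $\Omega$ is large. Moving that mass to the real axis, along circles centred at $0$, makes its potential very negative at those points. Rounding the moved mass gives the zeros of $\Phi$.

Put $\kappa=\varepsilon/(2\pi e)$. Fix $M\ge1$ so large that
$$
\lambda:=\frac a{4M^2}\le1\qquad\text{and}\qquad \frac{\kappa M}{96a}\ge K+2 .
$$
Write $\eta=\operatorname{Im}\zeta$. For $\eta>0$ define
$$
q(\zeta)=\frac{v(\zeta)}\eta=\frac1\pi\int\frac{\omega(t)\,dt}{|\zeta-t|^2},\qquad p=\max\Bigl(1-\frac q\lambda,\,0\Bigr),\qquad h=\eta\,p^2 .
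$$
Since $v\ge1$, both $p$ and $h$ vanish for $0<\eta\le1$. Extend them by zero to $\mathbb C$.

### Step 1. The measure $\sigma$

The function $h$ has a locally Lipschitz gradient, and $0\le h\le|\eta|$. Where $p>0$, the function $\eta p=\eta-v/\lambda$ is harmonic, so
$$
\Delta h=2p\,\Delta(\eta p)+2\eta|\nabla p|^2=2\eta|\nabla p|^2 .
$$
On $\{p=0\}$, both $\Delta h$ and $\nabla p$ vanish almost everywhere. Thus
$$
d\sigma=\kappa\,\Delta h\,dA=2\kappa\,\eta\,|\nabla p|^2\,dA
$$
is a positive measure supported in $\{\eta\ge1\}$. Here $dA$ denotes area.

The function $N(r)=\sigma\{|\zeta|\le r\}$ is continuous and vanishes on $[0,1]$. Green's formula gives $N(r)=\kappa r\frac{d}{dr}\int_0^\pi h(re^{i\theta})\,d\theta$. Hence
$$
N(r)\le\int_0^{er}\frac{N(t)}t\,dt=\kappa\int_0^\pi h(er\,e^{i\theta})\,d\theta\le2\kappa er=\frac{\varepsilon r}\pi . \tag{9}
$$

For every real $x$,
$$
\int\log\Bigl|1-\frac{x^2}{\zeta^2}\Bigr|\,d\sigma(\zeta)=0 . \tag{10}
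$$
Indeed, the integrand $U(\zeta)$ is harmonic for $\eta>0$, with $U=O(|\zeta|^{-2})$ and $\nabla U=O(|\zeta|^{-3})$ at infinity. The integral converges absolutely by (9). Let $\chi_r(\zeta)=\chi(\zeta/r)$, where $\chi$ is smooth, compactly supported and equal to $1$ on the unit disc. Then
$$
\int\chi_rU\,\Delta h\,dA=\int h\,\Delta(\chi_rU)\,dA .
$$
The right-hand integrand is $O(r\cdot r^{-4})$ and is supported in an annulus of area $O(r^2)$. Letting $r\to\infty$ proves (10).

### Step 2. The mass above $x$

For real $x$ put $R=M\Omega(x)/(2a)$. The following two facts hold when $|x|$ is large.

* *We have $p=0$ on the disc $|\zeta-x|\le R$.* Put $y=\Omega(x)/(2a)$, which is at least $1$ by (5). The definition of $\Omega$ gives $2ay\le ay+v(x+iy)$, that is, $q(x+iy)\ge a$. For $\zeta$ in the disc and real $t$,
$$|\zeta-t|\le My+|x-t|\le2M|x+iy-t|.$$
So $q\ge a/(4M^2)=\lambda$ in the upper half of the disc.

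* *We have $p\ge\frac12$ on the arc $\zeta=x+|x|e^{i\theta}$, $\pi/6\le\theta\le5\pi/6$.* For real $t$ we have $|\zeta-t|\ge|x|/2$ and $|t|\le|\zeta-t|+2|x|$. Hence $|x|+|t|\le7|\zeta-t|$. By dominated convergence, $q\to0$ uniformly on the arc as $|x|\to\infty$.

In particular $R<|x|$. On each ray $\zeta=x+\rho e^{i\theta}$ with $\pi/6\le\theta\le5\pi/6$, Cauchy–Schwarz gives
$$
\frac14\le\Bigl(\int_R^{|x|}|\partial_\rho p|\,d\rho\Bigr)^2\le\frac1R\int_R^{|x|}\rho^2|\partial_\rho p|^2\,d\rho .
$$
Let $S$ be the region $R\le\rho\le|x|$, $\pi/6\le\theta\le5\pi/6$. On $S$ we have $2\eta\ge\rho$, so $d\sigma\ge\kappa\rho^2|\partial_\rho p|^2\,d\rho\,d\theta$. Integrating in $\theta$ yields
$$
\sigma(S)\ge\kappa\cdot\frac{2\pi}3\cdot\frac R4\ge\frac{\kappa M}{4a}\,\Omega(x). \tag{11}
$$

### Step 3. Projecting to the real axis

Fix such a large $x$, and put
$$
L(t)=\log\Bigl|1-\frac{x^2+ix}{t^2}\Bigr|\qquad(t>0).
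$$
We use the identity $|\zeta^2-x^2|^2=(|\zeta|^2-x^2)^2+4x^2\eta^2$. For $\eta\ge1$ it gives
$$
L(|\zeta|)-\log\Bigl|1-\frac{x^2}{\zeta^2}\Bigr|
=\frac12\log\Bigl(1-\frac{x^2(4\eta^2-1)}{|\zeta^2-x^2|^2}\Bigr)
\le-\frac{3x^2\eta^2}{2|\zeta^2-x^2|^2}.
$$
The right side is negative. On $S$ it is at most $-1/24$, because there $|\zeta-x|\le2\eta$ and $|\zeta+x|\le3|x|$. Integrating against $\sigma$ and using (10) and (11), we get
$$
\int_0^\infty L\,dN\le-\frac{\sigma(S)}{24}\le-(K+2)\,\Omega(x). \tag{12}
$$

### Step 4. Rounding

Let $t_1<t_2<\dots$ be the jump points of the integer part $\lfloor N\rfloor$, so that $N(t_k)=k$. Put
$$
\Phi(z)=\prod_k\Bigl(1-\frac{z^2}{t_k^2}\Bigr).
$$
By (9), $t_k\ge\pi k/\varepsilon$, so $|\Phi(z)|\le\sinh(\varepsilon|z|)/(\varepsilon|z|)$. Thus $\Phi$ is entire of exponential type at most $\varepsilon$, and $\Phi(0)=1$.

As $t$ increases, the point $1-(x^2+ix)/t^2$ moves towards $1$ along a line at distance $(1+x^2)^{-1/2}$ from the origin. So $L$ first decreases and then increases to $0$, and its total increase is at most $\frac12\log(1+x^2)$. Since $0\le N-\lfloor N\rfloor<1$, integration by parts gives
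$$
\sum_kL(t_k)-\int_0^\infty L\,dN=\int_0^\infty\bigl(N-\lfloor N\rfloor\bigr)\,dL\le\frac12\log(1+x^2)\le\Omega(x).
$$
The boundary terms vanish because $N=0$ near $0$ and $L(\infty)=0$.

Since $\log|1-x^2/t^2|\le L(t)$, (12) now gives
$$
\log|\Phi(x)|\le\sum_kL(t_k)\le-(K+1)\,\Omega(x)\qquad\text{for all large }|x|.
$$
By (5), $\Phi\in L^2(\mathbb R)$, so $\Phi\in PW_\varepsilon$. As $\Omega$ is locally bounded, $|\Phi|\le Ce^{-K\Omega}$ on all of $\mathbb R$. ∎

## References

1. A. Beurling and P. Malliavin, *On Fourier transforms of measures with compact support*, Acta Math. 107 (1962), 291–309.
2. A. Borichev and M. Sodin, *Weighted exponential approximation and non-classical orthogonal spectral measures*, Adv. Math. 226 (2011), 2503–2545.
3. P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.
4. P. Koosis, *Construction of a certain superharmonic majorant*, Ann. Inst. Fourier 44 (1994), 729–766.
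5. J. Mashreghi, F. L. Nazarov and V. P. Havin, *Beurling–Malliavin multiplier theorem: the seventh proof*, St. Petersburg Math. J. 17 (2006), 699–744.
6. A. Poltoratski, *Spectral gaps for sets and measures*, Acta Math. 208 (2012), 151–209.
7. A. Poltoratski, *A problem on completeness of exponentials*, Ann. of Math. 178 (2013), 983–1016.
8. A. Poltoratski, *Type alternative for Frostman measures*, arXiv:1803.00520 (2018).
9. A. Poltoratski, *Complex Analysis in completeness, spectral and scattering problems*, arXiv:2608.28801 (2026).
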